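\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Binary equidistant codes of asymptotically maximal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equidistant code, Fisher's inequality, generalized Johnson graph, symmetric design, generalized Hadamard matrix}
\subjclass[2020]{05B05, 05B20, 51E22, 94B25}

\begin{abstract}
Fisher's inequality is shown to be asymptotically sharp for all dense parameters strictly inside the range left open by the Johnson bound. If $k-\lambda$ and $\lambda-k^2/v$ are at least $\varepsilon v$, then a $v$-element set has $(1-o(1))v$ subsets of size $k$ such that any two share precisely $\lambda$ elements. No divisibility conditions are needed. This determines asymptotically the size of the largest cliques in the geometries of binary equidistant codes whose distance is proportional to the length.
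\end{abstract}

\maketitle

\section{Introduction}
Pankov, Petelczyc and \.Zynel \cite{PPZ} study the geometry whose points are the $2m$-element subsets of an $n$-element set, two points being collinear if they have $m$ common elements. Its singular subspaces correspond to linear equidistant codes and are well understood. The collinearity graph $\Gamma_m$ also has cliques coming from non-linear equidistant codes. The authors of \cite{PPZ} point out that more information on these cliques is needed; the only general fact available to them is the upper bound $n$ for their size \cite{Ryser}.

This bound is a case of Fisher's inequality: a family of $k$-element subsets of a $v$-element set with constant pairwise intersection $\lambda$ has at most $v$ members. See \cite{HHY,Stinson} for recent accounts of upper bounds for equidistant codes. How close one can come to the bound is an old existence problem:
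\begin{itemize}
\item the bound is attained by symmetric designs, whose parameters are subject to strong arithmetic restrictions \cite{IS};
\item for $n=4m-1$ the graph $\Gamma_m$ has a clique of size $n$ precisely when there is a Hadamard matrix of order $4m$ (the case $m=4$ is studied in \cite{PPZ2});
\item partial Hadamard matrices give cliques of size about $2m$ for all large $m$ \cite{dLG,GS}, and Young \cite{Young} recently improved this to $4m-O(m^{3/4})$.
\end{itemize}
Young's theorem settles the asymptotic problem when $n/m$ tends to $4$ from above. If $n/m\to c>4$, it gives the fraction $4/c$ of the upper bound. We know of no earlier result which reaches $(1-o(1))n$ for all $m$ at any such $c$.

Our main result (Theorem \ref{main}) does this for every $c>4$. More generally, it produces $(1-o(1))v$ sets for all triples $(v,k,\lambda)$ such that $k-\lambda$ and $\lambda-k^2/v$ are positive and of order $v$. If $\lambda-k^2/v$ is negative and of order $v$, then the family has bounded size. So the size jumps from $O(1)$ to $(1-o(1))v$ at $\lambda=k^2/v$.

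Two ideas of the proof come from the theory of Hadamard matrices. The first is to add anticommuting matrices, so that their squares add \cite{Seberry,Craigen}. The second is the plan of \cite{Young}: build a square matrix whose Gram matrix is scalar up to a term of small rank, adjust the scalar by a sparse perturbation, and remove the remaining error by appending a few columns. These methods multiply blocks by $-1$, that is, they complement them. For us, almost all columns must have a prescribed density $\rho\ne1/2$, and complementing a block destroys this. The main new point is to obtain the cancellations, and an arbitrary value of $k-\lambda$, from operations which preserve density.

\section{Main objects, examples and basic properties}
For integers $v\ge k>\lambda\ge0$ denote by $\omega(v,k,\lambda)$ the greatest number of $k$-element subsets of $[v]=\{1,\dots,v\}$ such that any two have precisely $\lambda$ common elements. The clique number of $\Gamma_m$ is $\omega(n,2m,m)$.

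A binary code is {\it equidistant} if all distances between distinct words are equal. After a translation it contains the zero word. Hence the greatest size $E(n,2m)$ of such a code of length $n$ and distance $2m$ is $\omega(n,2m,m)+1$. A code with odd constant distance has at most two words.

The following bounds are classical \cite{Ryser,Johnson}.

\begin{prop}\label{upper}
We have $\omega(v,k,\lambda)\le v$. If $\lambda<k^2/v$, then
$$\omega(v,k,\lambda)\le\frac{k-\lambda}{k^2/v-\lambda}.$$
\end{prop}

\begin{proof}
The incidence matrix $N$ of a family with $M$ members satisfies $NN^T=(k-\lambda)I+\lambda J$, where $J$ is the all-ones matrix. This matrix is non-singular, so $M\le v$. The sum of its entries is the sum of squares of the column sums of $N$, which is at least $(Mk)^2/v$. This gives the second bound.
\end{proof}

\begin{exmp}\label{had}
Suppose that there are $R$ mutually orthogonal vectors in $\{\pm1\}^{4m}$. We can assume that one of them is the all-ones vector. The positions of $-1$ in the others form a clique of size $R-1$ in $\Gamma_m$ for every $n\ge4m$.
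\end{exmp}

We write $K\equiv K'$ if the square matrices $K,K'$ differ by a multiple of $J$. A $(0,1)$-matrix $N$ {\it realizes} $K$ if $NN^T\equiv K$, and the {\it cost} of $K$ is the least number of columns of such a matrix. The cost is subadditive, since matrices can be placed side by side. The rows of a matrix realizing $mI$, $m>0$, are sets of a common size $k$ with pairwise intersections $k-m$.

For a partition $\pi$ of the index set, $[\pi]$ denotes the $(0,1)$-matrix of the corresponding equivalence relation. If $\pi$ has $s$ classes, then $[\pi]$ costs at most $s$. Repeating rows shows that $x[\pi]$ costs no more than $xI_s$.

\section{Largest cliques}
Our main result is the following.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $v_0$ such that
$$(1-\varepsilon)v\le\omega(v,k,\lambda)\le v$$
for all integers $v\ge v_0$, $k$, $\lambda$ satisfying
$$k-\lambda\ge\varepsilon v\quad\text{and}\quad\lambda\ge\frac{k^2}{v}+\varepsilon v.$$
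\end{theorem}

\begin{cor}\label{cor}
Fix $C>4$. As $n\to\infty$, the clique number of $\Gamma_m$ and the number $E(n,2m)$ are $(1+o(1))n$, uniformly for $4m\le n\le Cm$.
\end{cor}

\begin{proof}
Let $\varepsilon>0$. If $(4+\varepsilon)m\le n\le Cm$, then $m$ and $m-4m^2/n$ are bounded below by a positive multiple of $n$, and Theorem \ref{main} applies. By \cite[Theorem 1]{Young}, the set $\{\pm1\}^{4m}$ contains $4m-O(m^{3/4})$ mutually orthogonal vectors. So Example \ref{had} covers the range $4m\le n\le(4+\varepsilon)m$.
\end{proof}

Young's theorem is used only in this last range. The proof of Theorem \ref{main} does not depend on it.

\begin{rem}
For odd $m$ every maximal singular subspace of the geometry is a line, so it has three points \cite[Section 2]{PPZ}. Corollary \ref{cor} shows that the largest cliques are insensitive to the arithmetic of $m$, to first order.
\end{rem}

We deduce Theorem \ref{main} from the following statement. A rational number is {\it dyadic} if its denominator is a power of $2$.

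\begin{prop}\label{key}
Let $\rho\in(0,1/2)$ be dyadic, $\rho\le\theta\le1-\rho$ and $\delta>0$. Put $w=m/(\rho(1-\rho))$. For every sufficiently large integer $m$ there is a matrix realizing $mI$ which has at least $(1-\delta)w$ rows and at most $(1+\delta)w$ columns, and whose row sum differs from $\theta w$ by at most $\delta w$.
\end{prop}

\section{Proof of Theorem \ref{main}}
First we show that Proposition \ref{key} suffices. Suppose that there are counterexamples with $v\to\infty$, and put $m=k-\lambda$. We can assume that $m/v\to\mu$ and $k/v\to\theta$, where $\varepsilon\le\mu\le\theta(1-\theta)-\varepsilon$. Choose a dyadic $\rho<1/2$ such that $\mu=(1-\eta)\rho(1-\rho)$ with $0<\eta<\varepsilon/2$. Then $\rho(1-\rho)<\theta(1-\theta)$, so $\rho<\theta<1-\rho$. Also $w=(1-\eta+o(1))v$.

Apply Proposition \ref{key} with $\delta=\eta\,\theta(1-\theta)/10$. The matrix has at least $(1-\varepsilon)v$ rows and at most $(1-\eta+2\delta)v$ columns. Its row sum $k_0$ satisfies $|k-k_0-\theta\eta v|\le2\delta v$. Hence we can append $k-k_0$ columns of ones and then zero columns, until there are precisely $v$ columns. The rows now have size $k$ and intersections $k-m=\lambda$, a contradiction.

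The rest of the section proves Proposition \ref{key}. The facts on primes which we use are listed in the Appendix.

\subsection{First step: correcting errors}
We begin with a result which loses a constant factor.

\begin{lemma}\label{coarse}
For every $C\ge1$ there is $C'$ such that $xI_s$ costs at most $C'(x+6)$ for all integers $x\ge0$ and $s\le C(x+6)$.
\end{lemma}

\begin{proof}
Fix an even integer $b\ge8C$. For a prime $q\equiv1\pmod b$ let $K$ be the subgroup of index $b$ in $\mathbb F_q^*$. As in \cite{Furedi}, index rows and columns by the $b(q+1)$ orbits of $K$ on $\mathbb F_q^2\setminus\{0\}$, and put $1$ in position $(y,y')$ if $y\cdot y'\in K$. Each row has $q$ ones. Distinct rows given by proportional vectors are disjoint, and other pairs of rows meet in $(q-1)/b$ columns. So, if $\pi$ has at most $q+1$ classes, each of size at most $b$, then
$$qI-\frac{q-1}{b}[\pi]$$
costs at most $b(q+1)$.

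We use induction on $x$. Bounded $x$ are covered by the trivial estimate $xs$. For large $x$, (P3) gives $x=r+q_1+q_2+q_3$, where $0\le r<b$ and the $q_i\ge x/4$ are primes congruent to $1$ modulo $b$. Take $\pi$ with $s'=\lceil s/b\rceil\le x/4$ classes of size at most $b$, and put $x'=\sum_i(q_i-1)/b$. Then
$$xI=rI+\sum_{i=1}^3\Bigl(q_iI-\frac{q_i-1}{b}[\pi]\Bigr)+x'[\pi].$$
Since $x/b-2\le x'\le x/b$, we have $s'\le C(x'+6)$, and induction applies to the last term. The total cost is at most $2bC(x+6)+C'(x/b+6)$. This does not exceed $C'(x+6)$ if $C'\ge8bC$ and $x$ is large.
\end{proof}

The next lemma allows errors of either sign.

\begin{lemma}\label{correct}
For all $C,t\ge1$ there is $C'$ with the following property. Let $\pi_1,\dots,\pi_t$ be partitions of an $s$-element set such that all classes of $\pi_l$ have the same size $B_l\ge C'$. Let $x,c_1,\dots,c_t$ be integers with $x\ge s/C$ and $|c_l|B_l\le s/C'$. Then $xI+\sum_lc_l[\pi_l]$ costs at most $C'x$.
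\end{lemma}

\begin{proof}
Fix $i$ with $2^i\ge8Ct$ and let $C'\ge2^{i+1}$. Implied constants depend only on $C,t$. Consider one term $c[\pi]$ with $c\ne0$ and class size $B$. Take $d,d'$ such that
$$s/B\le2^d<2s/B,\qquad B\le2^{d'}<2B.$$
Both are at least $i$. Put $D=d+d'$. Embed our set in $\mathbb F_2^D$ so that $\pi=\pi^{(d)}$, where $\pi^{(j)}$ is the partition by the first $j$ coordinates.

Let $j\ge d$, $i\le r<2i$ and $j+r\le D$. Let $K$ be the field of order $2^{j+r-i}$. Regard the first $j$ coordinates of a point as an element $u\in K$, and let $u'\in\mathbb F_2^r$ be the next $r$ coordinates. Fix a linear surjection $\phi\colon K\to\mathbb F_2^r$. Take columns $(y,z)\in K\times\mathbb F_2^r$, with entry $1$ if $\phi(uy)+u'=z$. Rows with different $u$ meet in $2^{j-i}$ columns, and rows with equal $u$ and different $u'$ are disjoint. Thus at most $2^{j+r+i}$ columns realize
$$2^{j+r-i}[\pi^{(j+r)}]-2^{j-i}[\pi^{(j)}].$$
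Write $d'$ as a sum of integers from $[i,2i)$ and add the corresponding matrices. We obtain that $2^{D-i}I-2^{d-i}[\pi]$ costs $O(s)$.

Since $|c|\le2^{d-i-1}$, Lemma \ref{coarse} shows that $(2^{d-i}+c)[\pi]$ costs $O(s)$. So $2^{D-i}I+c[\pi]$ costs $O(s)$, and $2^{D-i}\le x/(2t)$. After treating all terms in this way we are left with $x'I$, where $x/2\le x'\le x$. Apply Lemma \ref{coarse} once more.
\end{proof}

\subsection{Second step: a symmetric matrix of density $\rho$}
Let $g_1$ be a large power of $2$ with $\rho g_1\in\mathbb Z$. Its size will depend only on $\rho$ and $\delta$. Let $G_1,G_2$ be the additive groups of the fields of orders $g_1$ and $2g_1$. Put
$$G=G_1\oplus G_2,\qquad g=|G|,\qquad f=|G_2|-1.$$
We use matrices over the group ring $\mathbb Z[G]$ and identify a subset of $G$ with the sum of its elements. Characters $\chi$ of $G$ are applied to matrices entrywise. Two such matrices are said to {\it commute} or {\it anticommute} if their images under every non-trivial character do. For an element $y$ of an elementary abelian $2$-group, $P_y$ is the permutation matrix of translation by $y$. These matrices are symmetric, commute, and sum to $J$.

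The following lemma replaces multiplication by signs. It is proved in the Appendix.

\begin{lemma}\label{clifford}
For every $c\ge1$ there are $c$ pairwise anticommuting symmetric matrices $T$ of order $g^{9c}$, with all entries in $G$, such that $\chi(T)^2=g^{9c}I$ for every non-trivial $\chi$.
\end{lemma}

Call a character {\it good} if it is non-trivial on $G_1$, and {\it bad} if it is trivial on $G_1$ but not on $G$. The next matrices will play the role of digits in an expansion of $m$.

\begin{lemma}\label{digits}
For every $h$ there are pairwise commuting symmetric matrices $Z_0,\dots,Z_h$ with a common index set $\Sigma$, all of whose entries are $\rho g$-element subsets of $G$, such that
$$\chi(Z_d)^2=a_dI\ \text{ for good }\chi,\qquad\chi(Z_d)^2=b_dI\ \text{ for bad }\chi.$$
Here $a_d=u(x_0+fd)$ for certain positive integers $u,x_0$, and $b_d$ is an integer between $a_d/3$ and $2a_d/3$.
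\end{lemma}

\begin{proof}
Choose $D_i\subset G_i$ with $|D_i|=\rho|G_i|$. Consider two lists of subsets of $G$:
\begin{enumerate}
\item the sets $\{(z_1,z_2):\gamma z_1+\phi(z_2)\in D_1\}$, where $\gamma\in G_1\setminus\{0\}$ and $\phi\colon G_2\to G_1$ runs over all homomorphisms;
\item the sets $G_1\times\gamma D_2$, where $\gamma\in G_2\setminus\{0\}$.
\end{enumerate}
For a set $D$ from the first list, $\chi(D)=|G_2|\xi(D_1)$ if $\chi(z_1,z_2)=\xi(\gamma z_1+\phi(z_2))$ for a character $\xi$ of $G_1$, and $\chi(D)=0$ otherwise. For good $\chi$, each non-trivial $\xi$ occurs for one $\gamma$ and for the fraction $1/|G_2|$ of all $\phi$. So $\sum\chi(D)^2$ over this list is a positive integer $A_1$ independent of the good character $\chi$, and it vanishes for bad $\chi$. Similarly, the sum over the second list is $0$ for good $\chi$ and a positive integer $A_2$ for all bad $\chi$.

The first list has length $f'$ equal to $g_1-1$ times a power of $2$. The second has length $f$, which is coprime to $f'$. The integer solutions of $xf'+yf=2^l$ form a progression with difference $(f,-f')$. For large $l$ there are therefore $h+1$ consecutive positive solutions $(x_0+fd,\,y_0-f'd)$ satisfying $1/3\le yA_2/(xA_1)\le2/3$. Let $(D_{d,z})_{z\in\mathbb F_2^l}$ consist of $x_0+fd$ copies of the first list and $y_0-f'd$ copies of the second.

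Take anticommuting matrices $T_*$ and $T_z$, $z\in\mathbb F_2^l$, from Lemma \ref{clifford}, and put
$$Z_d=\sum_zD_{d,z}\,P_z\otimes T_*^{\otimes d}\otimes T_z\otimes T_*^{\otimes(h-d)}.$$
Every entry is a translate of some $D_{d,z}$. Distinct summands of $Z_d$ anticommute, so $\chi(Z_d)^2$ is $\sum_z\chi(D_{d,z})^2I$ times a fixed power of $g$. For $d\ne d'$, a summand of $Z_d$ and a summand of $Z_{d'}$ anticommute in precisely two tensor factors. Hence they commute.
\end{proof}

For a prime power $q\equiv1\pmod{2g}$ fix a surjective homomorphism $\log\colon\mathbb F_q^*\to\mathbb Z_g$. Then $\log(-1)=0$. For distinct points of $\mathbb F_q\cup\{\infty\}$ put $B(x,y)=\log(x-y)$ if both are finite and $B(x,y)=0$ otherwise. If $\psi$ is a non-trivial character of $\mathbb Z_g$, let $\psi(B)$ be the resulting symmetric matrix with zero diagonal. Its finite part is translation invariant and has zero row sums. It follows that these matrices commute. The usual character sum gives $\psi(B)\bar\psi(B)=qI$.

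Take prime powers $q_0,\dots,q_{L+1}$ and $r_1,\dots,r_\tau$, all congruent to $1$ modulo $2g$. Let $\mathcal L$ be the product of the corresponding projective lines. The coordinates belonging to the $q_j$ are called {\it ordinary}, and the others {\it special}. For a set $A$ of coordinates let $q_A$ be the product of the corresponding prime powers. Let $\mathcal A$ be the family of all $A$ containing an ordinary coordinate, and $\nu=|\mathcal A|$.

If $x,y\in\mathcal L$ differ precisely in the coordinates from $A$, put $B_A(x,y)=\sum_{i\in A}B(x_i,y_i)$. Fix a bijection $\iota\colon\mathbb Z_g\to G$. For $s\in\mathbb Z_g$ let $F_{A,s}$ have the entry $\iota(B_A(x,y)+s)\in G$ at these pairs, and the zero of $\mathbb Z[G]$ elsewhere. For non-trivial $\chi$ we can write $\chi\circ\iota=\sum_{\psi\ne1}c_\psi\psi$ with $\sum|c_\psi|^2=1$. Then
$$\chi(F_{A,s})=\sum_{\psi\ne1}c_\psi\psi(s)\bigotimes_{i\in A}\psi(B)\otimes\bigotimes_{i\notin A}I.$$
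Therefore, all $F_{A,s}$ commute and
\begin{equation}\label{eq-F}
\sum_s\chi(F_{A,s})^2=g\,q_AI.
\end{equation}

Take $g\nu$ anticommuting matrices $T_{A,s}$ from Lemma \ref{clifford}, with index set $\Delta$. Let $G'$ be a second copy of $G$, on which the translations $P_{\iota(s)}$ act. For digits $d_A\in\{0,\dots,h\}$ consider
\begin{equation}\label{eq-X}
\sum_{A\in\mathcal A}\ \sum_{s\in\mathbb Z_g}F_{A,s}\otimes P_{\iota(s)}\otimes T_{A,s}\otimes Z_{d_A}.
\end{equation}
The summands are symmetric, anticommute, and have disjoint supports. Every non-zero entry is a $\rho g$-element subset $D\subset G$. Replace it by the $g\times g$ matrix which has $1$ in position $(z,z')$ when $z+z'\in D$. We obtain a symmetric $(0,1)$-matrix $X$ indexed by
$$\mathcal X=\mathcal L\times G'\times\Omega,\qquad\Omega=\Delta\times\Sigma\times G.$$

Put $M=|\mathcal X|$. Let $\pi_0$ be the partition of $\mathcal X$ by the ordinary coordinates, and let $b$ be its class size. Let $\gamma_1$ and $\gamma$ be the partitions into orbits of $G_1$ and $G$ acting on the last coordinate. The matrix $X$ vanishes inside the classes of $\pi_0$, and
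\begin{equation}\label{eq-triv}
X\cdot\tfrac1g[\gamma]=\rho\,(J-[\pi_0]).
\end{equation}
By \eqref{eq-F}, the square of the image of \eqref{eq-X} under a good or bad character is $\alpha I$ or $\beta I$, respectively, where
$$\alpha=g|\Delta|\sum_Aq_Aa_{d_A},\qquad\beta=g|\Delta|\sum_Aq_Ab_{d_A}.$$
These numbers are divisible by $g$, and $\alpha/3\le\beta\le2\alpha/3$. Decomposing by characters of $G$, we obtain
\begin{equation}\label{eq-X2}
X^2=\alpha I-\frac{\alpha-\beta}{g_1}[\gamma_1]-\frac{\beta}{g}[\gamma]+\rho^2(J-[\pi_0])^2.
\end{equation}
Each row of $X$ has $\rho(M-b)$ ones. Comparing the diagonals in \eqref{eq-X2} gives
\begin{equation}\label{eq-size}
(1-1/g_1)\,\alpha\le\rho(1-\rho)(M-b)\le\alpha.
\end{equation}

\subsection{Third step: choice of parameters}
We show that $\alpha$ can be made equal to $m$ up to a sum of a few small primes.

\begin{lemma}\label{param}
Let $h$ be sufficiently large in terms of $G$. For every sufficiently large $m$ the above parameters can be chosen so that $2\le\tau\le5$, $b\le m^{1/5}$, and
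$$m=\alpha+p_1+\dots+p_\tau,$$
where $p_i\equiv3\pmod4$ is a prime and $r_i$ is a power of $p_i$. The numbers $p_i$ and $|\Delta|$ tend to infinity with $m$.
\end{lemma}

\begin{proof}
Call a prime power {\it admissible} if it is congruent to $1$ modulo $2gf$. Choose $\tau\in\{2,3,4,5\}$ with $3\tau\equiv m\pmod4$. Choose $L$ so that
$$y=m^{2^{-L-1}}\in[h^{1/4},h^{1/2}).$$
Then $L\to\infty$ and $\nu<2^{L+7}\le256\log m/\log h$. Hence $|\Delta|=g^{9g\nu}$ tends to infinity and is at most $m^\eta$, where $\eta$ depends only on $G,h$ and tends to $0$ as $h\to\infty$. Put $a=g|\Delta|u$. None of these numbers depends on the prime powers which remain to be chosen.

{\it Special coordinates.} The residue of $m-ax_0\nu$ modulo $af$ is a sum of $\tau$ units congruent to $3$ modulo $4$. Indeed, modulo a power of an odd prime every residue is a sum of $\tau\ge2$ units. Modulo the power of $2$ dividing $af$ we take $\tau-1$ summands equal to $3$, and the choice of $\tau$ makes the last one suitable. Lift each unit to a residue modulo $a^2f$ whose least positive representative exceeds $a$. By (P2), we get primes $p_i\equiv3\pmod4$, coprime to $af$, such that $a<p_i\le a^{O(1)}$ with an absolute exponent and
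\begin{equation}\label{eq-cong}
p_1+\dots+p_\tau\equiv m-ax_0\nu\pmod{af}.
\end{equation}
The numbers $r_i=p_i^{\varphi(2gf)}$ are admissible, where $\varphi$ is Euler's function. We have
$$b=g^2|\Delta||\Sigma|\prod_i(r_i+1).$$
Since $u$ and $|\Sigma|$ do not depend on $m$, a sufficiently large $h$ guarantees that $ab\le m^{1/5}$ for large $m$.

{\it Ordinary coordinates.} Let $q_0$ be the least admissible prime. For $1\le j\le L$ use (P1) to choose an admissible prime $q_j\in[y^{2^{j-1}},2y^{2^{j-1}}]$. For large $h$ we have $q_0<q_1\le h$ and
$$q_j\le h\,q_1\cdots q_{j-1},\qquad\sqrt m/h\le q_1\cdots q_L\le m^{1/2+o(1)}.$$
The number
$$\Theta=\sum_{A\in\mathcal A}q_A=\prod_i(r_i+1)\Bigl(\prod_{j=0}^{L+1}(q_j+1)-1\Bigr)$$
is a linear function of $q_{L+1}$. We choose the admissible prime $q_{L+1}$ so that
\begin{equation}\label{eq-window}
x_0+\tfrac12\le\frac{m}{a\Theta}\le x_0+1.
\end{equation}
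This is possible by (P1), since \eqref{eq-window} confines $q_{L+1}$ to an interval beyond $m^{1/4}$ whose relative length is bounded below. It also implies that $q_{L+1}\le h\sqrt m/a\le\sqrt m$.

{\it Digits.} In the sequence $q_1,\dots,q_{L+1},r_1,\dots,r_\tau$ every term is at most $h$ times the product of the preceding terms. By induction, the products of its subsequences, arranged increasingly from $1$ to the full product $\Pi$, have consecutive ratios at most $h$. The greedy algorithm then expresses every integer in $[0,h\Pi]$ as a combination of these products with coefficients in $\{0,\dots,h\}$. Also $\Theta\le hq_0\Pi$, because the sum of the reciprocals of our prime powers is bounded by an absolute constant.

Consequently, every integer $z$ with $q_0q_1\le z\le\Theta$ has the form $\sum_Aq_Ad_A$. To see this, choose the digit $d<q_0$ at the product $q_1$ so that $q_0$ divides $z-q_1d$. Then expand $(z-q_1d)/q_0$ using the sets $A$ which contain the coordinate of $q_0$. The remaining digits are zero.

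Now put
$$z=\frac1f\Bigl(\frac{m-\sum p_i}{a}-x_0\Theta\Bigr).$$
This is an integer by \eqref{eq-cong}, since $\Theta\equiv\nu\pmod f$. By \eqref{eq-window}, it lies in $[q_0q_1,\Theta]$ for large $m$. The corresponding digits give $\alpha=a(x_0\Theta+fz)=m-\sum p_i$.
\end{proof}

\subsection{Fourth step: a sparse perturbation}
We add the primes $p_i$ to the scalar part of $X^2$ by filling some of the empty positions of $X$.

On the $i$-th special line define $S_i(x,y)$ as the Legendre symbol of $x-y$ if $x,y$ are finite and $x-y\in\mathbb F_{p_i}$, and as $0$ otherwise. This is the combination of translations (fixing $\infty$) whose coefficients are Legendre symbols. It is skew-symmetric and has zero row sums. It anticommutes with the permutation matrix $R$ of $x\mapsto-x$. Let $S_i^-$ be the $(0,1)$-matrix marking its entries $-1$. Let $O_i$ be the matrix of the partition of the finite points into cosets of $\mathbb F_{p_i}$. On the finite points, Paley's identities \cite{Paley} give
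\begin{equation}\label{eq-paley}
\begin{gathered}
S_iS_i^T=p_iI-O_i,\qquad S_i(S_i^-)^T+S_i^-S_i^T=O_i-p_iI,\\
S_i^-(S_i^-)^T=\tfrac{p_i+1}{4}I+\tfrac{p_i-3}{4}O_i.
\end{gathered}
\end{equation}

Choose distinct $t_1,\dots,t_\tau\in G'$. We write tensor factors in the following order: ordinary coordinates, special coordinates, $G'$, $\Omega$. Put
\begin{align*}
E_i&=I\otimes(R\otimes\dots\otimes R\otimes S_i\otimes I\otimes\dots\otimes I)\otimes P_{t_i}\otimes I,\\
Y_i&=I\otimes(J\otimes\dots\otimes J\otimes S_i^-\otimes J\otimes\dots\otimes J)\otimes P_{t_i}\otimes J.
\end{align*}
The entry of $Y_i$ is $1$ wherever $E_i$ has $-1$, and $0$ wherever $E_i$ has $1$. So $E_i+Y_i$ is a $(0,1)$-matrix. These matrices have disjoint supports, lying inside the classes of $\pi_0$. Therefore,
$$X+\sum_i(E_i+Y_i)$$
is a $(0,1)$-matrix. Let $N_0$ consist of its rows whose special coordinates are all finite. It has $(1-o(1))M$ rows and $M$ columns.

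We compute $N_0N_0^T$. All products and partitions below are restricted to the retained rows.
\begin{itemize}
\item The matrix $X$ is invariant under translations and under $x\mapsto-x$ in each special coordinate, and under translations of $G'$. So it commutes with $E_i$. Since $X$ is symmetric and $E_i$ is skew-symmetric, $XE_i^T+E_iX^T=0$.
\item Distinct $E_i,E_j$ anticommute, so $E_iE_j^T+E_jE_i^T=0$. Also $E_iE_i^T=p_iI-[o_i]$, where $o_i$ is the partition into orbits of $\mathbb F_{p_i}$ acting on the $i$-th special coordinate.
\item For $i\ne j$ we have $E_jY_i^T=0$, because $S_jJ=0$.
\item The rows of $Y_i$ are constant on the classes of $\gamma$. The retained rows have equal sums. By \eqref{eq-triv}, $XY_i^T$ is a multiple of $J-[\pi_0]$.
\item By \eqref{eq-paley}, $Y_iY_i^T+E_iY_i^T+Y_iE_i^T$ is a combination of the matrices of two partitions. In both, equivalent elements agree in the ordinary coordinates and in $G'$. In the first they also agree in the $i$-th special coordinate, and in the second they agree there modulo $\mathbb F_{p_i}$.
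\item For $i\ne j$, the matrix $Y_iY_j^T$ is a multiple of $I\otimes J\otimes P_{t_i+t_j}\otimes J$. This is a difference of two partition matrices, since $I+P_{t_i+t_j}$ is a partition matrix.
\end{itemize}
Together with \eqref{eq-X2} and Lemma \ref{param}, this gives
\begin{equation}\label{eq-gram}
N_0N_0^T\equiv mI-\sum_i[o_i]-\frac{\alpha-\beta}{g_1}[\gamma_1]-\Bigl(\frac\beta g[\gamma]+\sum_{l=1}^tc_l[\pi_l]\Bigr).
\end{equation}
Here $t$ is bounded by an absolute constant and the $c_l$ are integers of size $O(b)$. Each $\pi_l$ has classes of equal size at most $b$, and every class is a union of whole fibres of the factor $\Omega$.

\subsection{End of the proof}
By \eqref{eq-size}, we have
$$(1-1/g_1-o(1))\,w\le M\le(1+o(1))\,w.$$
We append columns realizing the three subtracted terms in \eqref{eq-gram}.

The first term costs at most $\sum_iM/p_i=o(m)$.

For the second, the coefficient $(\alpha-\beta)/g_1$ lies between $\alpha/(3g_1)$ and $m/g_1$, and $\gamma_1$ has at most $M/g_1$ classes. By Lemma \ref{coarse}, this term costs $O_\rho(m/g_1)$.

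We regard the third term as a matrix on the classes of $\gamma$. There are at most $M/g$ of them, and $\alpha/(3g)\le\beta/g\le m/g$. Every class of $\pi_l$ contains at least $|\Delta|$ of them, and $b^2=o(m)$. So Lemma \ref{correct} applies for large $m$, and the cost is $O_\rho(m/g)$.

The two implied constants depend only on $\rho$, and not on $G$ or $h$. We fix $g_1$ large in terms of $\rho,\delta$, then $h$, and then let $m$ be large. The resulting matrix realizes $mI$. It has at least $(1-\delta)w$ rows, and at most $\delta w/2$ columns were appended to $N_0$.

It remains to adjust the row sum. Split the columns of $N_0$ into $|\Delta|$ equal groups according to their $\Delta$-coordinate. In each group all rows have the same sum, equal to $(\rho+o(1))M/|\Delta|$. Indeed, the contribution of $X$ is constant by \eqref{eq-triv}, the contribution of $Y_i$ is constant and at most $b/|\Delta|$, and that of $E_i$ is zero. Complementing some groups of columns therefore keeps the row sums equal. It does not change the distances between rows, so the matrix still realizes $mI$. Since $|\Delta|\to\infty$, we can make the row sum on the columns of $N_0$ equal to $(\theta+o(1))M$. The total row sum then differs from $\theta w$ by at most $\delta w$. This proves Proposition \ref{key} and Theorem \ref{main}. \qed

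\section{Remarks on the boundary case}
The parameters of a symmetric design satisfy $\lambda=k^2/v+O(1)$. They lie on the boundary of the region in Theorem \ref{main} and are not covered by it. The reason is that the columns appended in the last step do not have density $\rho$. Is $\omega(v,k,\lambda)=(1-o(1))v$ whenever $k(k-1)=\lambda(v-1)$ and $k-\lambda\ge\varepsilon v$? For Hadamard parameters this follows from \cite{Young}.

Our method gives no useful rate of convergence. It also says nothing when $m$ is smaller than $n$ by a power of $n$. How far can the range $n\le Cm$ in Corollary \ref{cor} be extended towards $n=m^2$?

\section{Appendix}
We use the following facts on primes.
\begin{itemize}
\item[(P1)] For fixed $b$ and $\eta>0$, every interval $[x,(1+\eta)x]$ with large $x$ contains a prime congruent to $1$ modulo $b$. This follows from the prime number theorem in progressions.
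\item[(P2)] There is an absolute constant $C$ such that every unit class modulo $n\ge2$ contains a prime not exceeding $n^C$ \cite{Linnik}.
\item[(P3)] For fixed even $b$, every sufficiently large $x\equiv3\pmod b$ is a sum of three primes congruent to $1$ modulo $b$, each at least $3x/10$. This form of Vinogradov's theorem is a special case of \cite[Corollary 1.7]{GT}; there are no local obstructions.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{clifford}]
Identify $G$ with the additive group of the field $\mathbb F$ of order $g$. Its non-trivial characters are $\chi(z)=(-1)^{\tr(\kappa^2z)}$, where $\kappa\ne0$ and $\tr$ is the trace to $\mathbb F_2$. Call a symmetric matrix $T$ of order $n$ with entries in $G$ {\it flat} if $\chi(T)^2=nI$ for all these $\chi$. Kronecker products of flat matrices are flat.

For $a\in\mathbb F$ let $U_a=(xy+a^2x^2+a^2y^2)_{x,y\in\mathbb F}$. Since $\tr(z^2)=\tr(z)$, relabelling $x$ by $\kappa x$ turns $\chi(U_a)$ into the matrix
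$$H_a=\bigl((-1)^{\tr(xy+ax+ay)}\bigr),$$
which does not depend on $\chi$. The $(x,x')$-entry of $H_aH_b$ is $g(-1)^{\tr(ax+bx')}$ if $x+x'=a+b$, and $0$ otherwise. Thus each $U_a$ is flat, and $U_0$ anticommutes with $U_a$ if $\tr(a)=1$.

The matrix $V=((x_1+y_1)(x_2+y_2))_{x,y\in\mathbb F^2}$ is flat and commutes with all translations. So $U_0\otimes V$ and $U_a\otimes V$ form an anticommuting flat pair on $\mathbb F^3$ which commutes with a non-trivial translation. All non-trivial translations of $\mathbb F^3$ are conjugate in its symmetric group. Hence for every $u\in\mathbb F^3$ there is an anticommuting flat pair $W_u,W'_u$ commuting with $P_u$.

Following Kharaghani's construction of Bush-type matrices \cite{Kh}, put
$$C_u=(u\cdot(z+z'))_{z,z'\in\mathbb F^3}.$$
For non-trivial $\chi$, the matrices $g^{-3}\chi(C_u)$ are mutually orthogonal projections with sum $I$. Define
$$Q=\sum_uC_u\otimes W_u\otimes P_u,\quad Q'=\sum_uC_u\otimes W'_u\otimes P_u,\quad Q''=\sum_uC_u\otimes P_u\otimes W_u.$$
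All their entries belong to $G$. Products can be computed separately for each $u$. This shows that the three matrices are flat of order $g^9$, that $Q$ anticommutes with $Q'$, and that $Q''$ commutes with both. The matrices
$$(Q')^{\otimes(i-1)}\otimes Q\otimes(Q'')^{\otimes(c-i)},\qquad1\le i\le c,$$
are as required, since any two anticommute in precisely one factor. For real matrices this last step appears in \cite[Section 3]{Young}, using a triple due to Kolpakov.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Craigen}
R. Craigen, {\it Signed groups, sequences, and the asymptotic existence of Hadamard matrices}, J. Combin. Theory Ser. A 71 (1995), 241--254.

\bibitem{dLG}
W. de Launey, D.M. Gordon, {\it A comment on the Hadamard conjecture}, J. Combin. Theory Ser. A 95 (2001), 180--184.

\bibitem{Furedi}
Z. F\"uredi, {\it New asymptotics for bipartite Tur\'an numbers}, J. Combin. Theory Ser. A 75 (1996), 141--144.

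\bibitem{GS}
S.W. Graham, I.E. Shparlinski, {\it On RSA moduli with almost half of the bits prescribed}, Discrete Appl. Math. 156 (2008), 3150--3154.

\bibitem{GT}
B. Green, T. Tao, {\it Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{HHY}
S. Hu, H. Huang, W.-H. Yu, {\it Heged\"us' conjecture and tighter upper bounds for equidistant codes in Hamming spaces}, arXiv:2504.07036.

\bibitem{IS}
Y.J. Ionin, M.S. Shrikhande, {\it Combinatorics of Symmetric Designs}, Cambridge University Press, 2006.

\bibitem{Johnson}
S.M. Johnson, {\it A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory 8 (1962), 203--207.

\bibitem{Kh}
H. Kharaghani, {\it New class of weighing matrices}, Ars Combin. 19 (1985), 69--72.

\bibitem{Linnik}
Yu.V. Linnik, {\it On the least prime in an arithmetic progression I, II}, Mat. Sbornik 15(57) (1944), 139--178, 347--368.

\bibitem{Paley}
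R.E.A.C. Paley, {\it On orthogonal matrices}, J. Math. Phys. 12 (1933), 311--320.

\bibitem{PPZ}
M. Pankov, K. Petelczyc, M. \.Zynel, {\it Point-line geometries related to binary equidistant codes}, arXiv:2305.08531.

\bibitem{PPZ2}
M. Pankov, K. Petelczyc, M. \.Zynel, {\it Symmetric $(15,8,4)$-designs in terms of the geometry of binary simplex codes of dimension $4$}, arXiv:2406.19710.

\bibitem{Ryser}
H.J. Ryser, {\it An extension of a theorem of de Bruijn and Erd\H{o}s on combinatorial designs}, J. Algebra 10 (1968), 246--261.

\bibitem{Seberry}
J. Seberry Wallis, {\it On the existence of Hadamard matrices}, J. Combin. Theory Ser. A 21 (1976), 188--195.

\bibitem{Stinson}
D.R. Stinson, {\it An explication of optimal equidistant codes}, arXiv:2606.29022.

\bibitem{Young}
C. Young, {\it An asymptotic form of the Hadamard conjecture}, arXiv:2612.12372.

\end{thebibliography}
\end{document}
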